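# A short proof of the limit formula for higher orbital integrals under the Mackey deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Román, Song and Tang showed that the higher orbital integral of a regular elliptic element converges, under the Mackey deformation, to an explicit functional on the Cartan motion group. We give a short proof. After one rescaling, the product rule shows that the integrand is smooth at $t=0$, and the inequality $|\sinh s|\ge |s|$ confines its support to a fixed compact set. The same argument identifies the limit for singular elements, which was left open.

## 1. Previous results and what is new

Song and Tang [ST1] introduced higher orbital integrals, which are cyclic cocycles attached to a cuspidal parabolic subgroup $P=MAN$ of a real reductive group $G$ and an element $x\in M$. In [ST2, Theorem 3.3] they found the limit of ordinary regular elliptic orbital integrals as $G$ contracts to its Cartan motion group. The main theorem of Román, Song and Tang [RST, §4.1] extends this to higher orbital integrals.

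The proof in [RST] is the only one I know. It uses repeated Baker–Campbell–Hausdorff expansions and a second Iwasawa decomposition inside $M$. For the integral over $M$ it uses the theorem of [ST2], whose proof rests on the $KAK$ integration formula. Neither paper writes out the support estimate that allows the limit to pass under the integral.

This note contains two things.

1. **A simpler proof of the full theorem** (Section 3). It consists of two elementary lemmas and one passage to the limit, with the support estimate included. It uses none of the tools just listed and no result of [RST], [ST1] or [ST2]. It also gives smoothness at $t=0$, and removes the assumption in [RST] that $Z_M(x)$ is a Cartan subgroup.
2. **The limit for every semisimple $x\in M$** (Section 4). This is the problem left open in the last remark of [RST].

## 2. Setting and statement

Let $G$ be a real reductive group in the sense of [Kn, Ch. VII], with global Cartan involution $\Theta$, maximal compact subgroup $K$, and Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Put $\theta=d\Theta$ and $\phi=\frac12(1-\theta):\mathfrak g\to\mathfrak p$. For $k\in K$ and $X\in\mathfrak g$ we write $kX$ for $\operatorname{Ad}_kX$.

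Give $\mathfrak g$ the usual inner product $-B(X,\theta Y)$. Then $\operatorname{Ad}K$ is orthogonal and $\operatorname{ad}\mathfrak p$ is symmetric. Subspaces of $\mathfrak g$ carry Euclidean measure.

Let $P=MAN$ be a parabolic subgroup. Put
$$r=\dim\mathfrak a,\qquad K_M=K\cap M=Z_K(\mathfrak a),\qquad \mathfrak p_M=\mathfrak p\cap\mathfrak m,$$
and let $\mathfrak a^\perp$ be the orthogonal complement of $\mathfrak a$ in $\mathfrak p$. Fix Haar measures $dk$ on $K$ and $du$ on $K_M$. We use the following textbook structure theory [Kn, §§VII.2, VII.7].

**(S1)** The map $(k,X)\mapsto ke^X$ is a diffeomorphism $K\times\mathfrak p\to G$. Haar measure therefore has the form $J(X)\,dk\,dX$ with $J$ smooth, and we normalize it by $J(0)=1$. Likewise $M=K_M\exp\mathfrak p_M$ has Haar measure $J_M(v)\,du\,dv$ with $J_M(0)=1$. On $N=\exp\mathfrak n$ we use the Euclidean measure of $\mathfrak n$.

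**(S2)** The decomposition $G=KMAN$ gives a diffeomorphism $G\cong K\times\mathfrak p_M\times\mathfrak a\times\mathfrak n$, written
$$g=k\,e^{V(g)}e^{H(g)}e^{U(g)}.$$
The smooth functions $V,H,U$ are left $K$-invariant and vanish on $K$.

**(S3)** The sum $\mathfrak g=\theta\mathfrak n\oplus\mathfrak m\oplus\mathfrak a\oplus\mathfrak n$ is orthogonal. Hence $\mathfrak a^\perp=\mathfrak p_M\oplus\phi\mathfrak n$ orthogonally, and $|\phi Y|=|Y|/\sqrt2$ for $Y\in\mathfrak n$. Elements of $\mathfrak p$ that are central in $\mathfrak g$ lie in $\mathfrak a$, so $\operatorname{ad}$ is injective on $\mathfrak p_M$.

**The deformation.** The Cartan motion group $G_0=K\ltimes\mathfrak p$ has product
$$(k,X)(k',X')=(kk',\,k'^{-1}X+X').$$
The deformation space is $\mathbb G=(G_0\times\{0\})\sqcup(G\times\mathbb R^\times)$. Its smooth structure is given by global coordinates $(k,X,t)\in K\times\mathfrak p\times\mathbb R$. They represent $(ke^{tX},t)$ if $t\neq0$, and $((k,X),0)$ if $t=0$.

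**The element $x$.** Until Section 4, $P$ is cuspidal, $T\subset K_M$ is a Cartan subgroup of $M$, and $x\in T$ is regular in $M$. The fixed space of $\operatorname{Ad}_x$ in $\mathfrak m$ is then $\mathfrak t$, so $x$ fixes no nonzero vector of $\mathfrak p_M$. By uniqueness in (S1), $Z_M(x)\subset K_M$. Give $Z_M(x)$ volume one. Integrals over $M/Z_M(x)$ and $K_M/Z_M(x)$ then become integrals over $M$ and $K_M$.

**The two functionals.** Fix an orthonormal basis $e_1,\dots,e_r$ of $\mathfrak a$, and put
$$\omega(X_1,\dots,X_r)=\det\big(\langle X_j,e_i\rangle\big)\qquad(X_j\in\mathfrak p).$$
Let $f_0,\dots,f_r\in C_c^\infty(\mathbb G)$. For $t\ne0$ the higher orbital integral on the fibre over $t$ is
$$
\begin{aligned}
\Phi_t=|t|^{-d}\int_{M\times N\times K\times G^r}&f_0\big(khxh^{-1}nk^{-1}(g_1\cdots g_r)^{-1},t\big)\prod_{j=1}^rf_j(g_j,t)\\
&\times\Omega_t\;dh\,dn\,dk\,dg_1\cdots dg_r,
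\end{aligned}\tag{1}
$$
where
$$\Omega_t=\omega\Big(\frac{H(g_1\cdots g_rk)}t,\frac{H(g_2\cdots g_rk)}t,\dots,\frac{H(g_rk)}t\Big)$$
and $d=\dim\mathfrak p_M+\dim\mathfrak n+r\dim\mathfrak p$. This is $\Phi_{P_t,x,t}$ of [RST]. The factor $|t|^{-d}$ collects the scalings of their measures $d_th$, $d_tn$ and $d_tg_j$.

On the motion group, write $g_j=(k_j,X_j)$ and $\xi_j=(k_{j+1}\cdots k_rk)^{-1}X_j$. For $y\in G_0$ put
$$
I(y)=\int_{K\times G_0^r}f_0\big(kyk^{-1}(g_1\cdots g_r)^{-1},0\big)\prod_{j=1}^rf_j(g_j,0)\;\omega(\xi_1,\dots,\xi_r)\;dk\prod_{j=1}^r dk_j\,dX_j,
$$
and define
$$\tau=\int_{K_M}\int_{\mathfrak a^\perp}I(uxu^{-1},w)\,dw\,du.$$
This is $\tau_{\mathfrak a,x}$ of [RST]. Indeed, for $y=(uxu^{-1},w)$ the group element inside $f_0$ multiplies out to
$$\Big(kuxu^{-1}k^{-1}(k_1\cdots k_r)^{-1},\ \ k_1\cdots k_rkw-\sum_{j=1}^rk_1\cdots k_jX_j\Big).$$

**Theorem 1.** *The function $t\mapsto\Phi_t$ extends smoothly across $t=0$, and*
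$$\lim_{t\to0}\Phi_t=\frac{2^{(\dim N)/2}}{\det_{\mathfrak p_M}(\operatorname{Ad}_x-1)}\;\tau .$$

This is the formula of [RST, §4.1], where $2^{(\dim N)/2}$ is written $J_\phi^{-1}$. The introduction of [RST] prints $\det_{\mathfrak p}$ in place of $\det_{\mathfrak p_M}$; that is a misprint, since $x$ fixes $\mathfrak a$.

## 3. Proof

Call a smooth map $\gamma:\mathbb R\to G$ with $\gamma(0)\in K$ a *path*. Paths form a group under pointwise multiplication. Put
$$\bar\gamma=\big(\gamma(0),\ \phi(\gamma(0)^{-1}\gamma'(0))\big)\in G_0.$$
For example, if $X\in\mathfrak g$, the path $ke^{tX}$ gives $(k,\phi X)$. The first lemma is a form of the familiar functoriality of the deformation to the normal cone (see, for example, [Yi, §3]).

**Lemma 2.** *Let $\gamma$ be a path, with $\bar\gamma=(k,X)$.*

*(a) The map $\gamma\mapsto\bar\gamma$ is a group homomorphism.*

*(b) For $f\in C^\infty(\mathbb G)$, the function $f(\gamma(t),t)$ extends smoothly to $t=0$, with value $f(\bar\gamma,0)$.*

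*(c) The functions $V(\gamma(t))/t$, $H(\gamma(t))/t$ and $U(\gamma(t))/t$ extend smoothly to $t=0$. The value of $H(\gamma(t))/t$ there is the orthogonal projection of $X$ to $\mathfrak a$.*

*If $\gamma$ depends smoothly on parameters, these extensions are jointly smooth.*

*Proof.* Part (a) is the product rule, together with the fact that $\phi$ commutes with $\operatorname{Ad}K$.

If $a(t)$ is smooth and vector-valued with $a(0)=0$, then $a(t)/t=\int_0^1a'(st)\,ds$. This is smooth, jointly with any parameters, and equals $a'(0)$ at $t=0$.

Write $\gamma(t)=k(t)e^{a(t)}$ by (S1). Then $a(0)=0$ and $a'(0)=X$. The point $(\gamma(t),t)$ has coordinates $(k(t),a(t)/t,t)$, which proves (b).

The functions in (c) are smooth because $V,H,U$ vanish on $K$. The derivative of $H(\gamma(t))=H(e^{a(t)})$ at $0$ is $dH_e(X)$. By (S2), $dH_e$ is the projection onto $\mathfrak a$ along $\mathfrak k+\mathfrak p_M+\mathfrak n$, and this subspace is orthogonal to $\mathfrak a$. ∎

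The second lemma recovers a bound on $h$ from a bound on $hxh^{-1}n$. It is a matrix version of the distance inequality for symmetric spaces of nonpositive curvature; the use of $|\sinh s|\ge|s|$ for such inequalities is classical (compare [Mo]). Let $\|\cdot\|$ be the Hilbert–Schmidt norm on $\operatorname{End}\mathfrak g$.

**Lemma 3.** *Let $x,u\in K_M$, $v\in\mathfrak p_M$, $h=ue^v$ and $n\in N$. Then*
$$\|\operatorname{ad}(v-xv)\|\le\|\sinh\operatorname{ad}V(hxh^{-1}n)\|.$$

*Proof.* Write $e^vxe^{-v}=ke^W$ with $k\in K_M$ and $W\in\mathfrak p_M$. Then $V(hxh^{-1}n)=uW$, so the right side equals $\|\sinh\operatorname{ad}W\|$. Applying $\Theta$ gives $e^{-v}xe^v=ke^{-W}$. Apply $\operatorname{Ad}$ to these two identities and subtract:
$$\sinh(D)(\operatorname{Ad}_x)=\operatorname{Ad}_k\,\sinh\operatorname{ad}W,\qquad\text{where } D=[\operatorname{ad}v,\ \cdot\ ].$$
The operator $D$ on $\operatorname{End}\mathfrak g$ is symmetric, because $\operatorname{ad}v$ is. Since $|\sinh s|\ge|s|$ for real $s$,
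$$\|\sinh\operatorname{ad}W\|\ge\|D(\operatorname{Ad}_x)\|=\|\operatorname{ad}(v-xv)\operatorname{Ad}_x\|=\|\operatorname{ad}(v-xv)\|.\qquad∎$$

### Proof of Theorem 1

**Step 1: rescale.** In (1) substitute $h=ue^{tv}$, $n=e^{tY}$ and $g_j=k_je^{tX_j}$. This cancels $|t|^{-d}$. Put
$$y=ue^{tv}xe^{-tv}u^{-1}e^{tY},\qquad g_0=kyk^{-1}(g_1\cdots g_r)^{-1}.$$
Then
$$\Phi_t=\int\ \prod_{j=0}^rf_j(g_j,t)\cdot\Omega_t\cdot J_M(tv)\prod_{j=1}^rJ(tX_j)\ du\,dv\,dY\,dk\prod_{j=1}^rdk_j\,dX_j.\tag{2}$$
The domain $K_M\times\mathfrak p_M\times\mathfrak n\times K\times(K\times\mathfrak p)^r$ does not depend on $t$. As functions of $t$, the elements $y,g_0,\dots,g_r$ are paths. By Lemma 2, the integrand extends to $t=0$ as a smooth function of all the variables.

**Step 2: bound the support.** Choose $R$ so that every $f_j$ is supported in $\{|X|\le R\}$ in the coordinates of $\mathbb G$. Suppose the integrand is nonzero at a point with $0<|t|\le1$. Then $|X_1|,\dots,|X_r|\le R$, and $g_0=k_0e^{tX_0}$ for some $k_0\in K$ and $X_0\in\mathfrak p$ with $|X_0|\le R$. Hence
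$$y=k^{-1}\,k_0e^{tX_0}\,k_1e^{tX_1}\cdots k_re^{tX_r}\,k.\tag{3}$$
The right side is a family of paths whose parameters $k,k_j,X_j$ range over a compact set. By Lemma 2(c), $U(y)=O(|t|)$ and $V(y)=O(|t|)$, with constants depending only on $R$.

Since $U(y)=tY$, the first estimate bounds $Y$. By Lemma 3, the second gives $\|\operatorname{ad}(tv-txv)\|=O(|t|)$. This bounds $v$, because the linear map $v\mapsto\operatorname{ad}(v-xv)$ is injective on $\mathfrak p_M$.

So the integrand is supported in one compact set for $0<|t|\le1$, and by continuity also for $t=0$. Therefore (2) converges absolutely and is smooth across $t=0$, and its limit is found by setting $t=0$ in the integrand.

**Step 3: set $t=0$.** The factors $J$ and $J_M$ become $1$. By Lemma 2(a), $\bar g_j=(k_j,X_j)$ for $j\geq1$, $\bar g_0=k\bar yk^{-1}(\bar g_1\cdots\bar g_r)^{-1}$, and
$$\bar y=(u,v)(x,0)(u,v)^{-1}(e,\phi Y)=(uxu^{-1},w),\qquad w=u(x^{-1}v-v)+\phi Y.$$
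The $\mathfrak p$-component of $\bar g_j\cdots\bar g_rk$ is $\xi_j+\dots+\xi_r$. By Lemma 2(c), and because $\omega$ is alternating,
$$\Omega_0=\omega(\xi_1+\dots+\xi_r,\ \xi_2+\dots+\xi_r,\ \dots,\ \xi_r)=\omega(\xi_1,\dots,\xi_r).$$
Lemma 2(b) now gives
$$\lim_{t\to0}\Phi_t=\int_{K_M}\int_{\mathfrak p_M\times\mathfrak n}I(uxu^{-1},w)\,dv\,dY\,du.$$
By (S3), for fixed $u$ the map $(v,Y)\mapsto w$ is a linear isomorphism onto $\mathfrak a^\perp$, with Jacobian
$$2^{-(\dim N)/2}\,\big|\det\nolimits_{\mathfrak p_M}(1-\operatorname{Ad}_x)\big|.$$
This determinant is positive, since the eigenvalues of $\operatorname{Ad}_x$ on $\mathfrak p_M$ are $-1$ or occur in nonreal conjugate pairs. Also $\dim\mathfrak p_M$ is even, since $\mathfrak t$ acts on $\mathfrak p_M$ by commuting skew operators with no zero weight. So the determinant equals $\det_{\mathfrak p_M}(\operatorname{Ad}_x-1)$, and changing variables to $w$ proves the theorem. ∎

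## 4. Complement: all semisimple elements

This section is not needed for Theorem 1. Let $P$ be any parabolic subgroup and let $x\in K_M$ be arbitrary. Put $Z=Z_M(x)$ and
$$\mathfrak q=(1-\operatorname{Ad}_x)\mathfrak p_M,$$
which is the orthogonal complement of the $x$-fixed vectors in $\mathfrak p_M$.

The group $Z$ is $\Theta$-stable and reductive. We use Mostow's decomposition [Mo] (see also [Ko, §2]): *the map $[u,v]\mapsto ue^vZ$ is a diffeomorphism $K_M\times_{Z\cap K}\mathfrak q\to M/Z$.* The invariant measure on $M/Z$ therefore has the form
$$\int_{M/Z}F=\int_{K_M}\int_{\mathfrak q}F(ue^vZ)\,j(v)\,dv\,du$$
with $j$ smooth and positive. We normalize it by $j(0)=1$.

Define $\Phi_t$ by (1), with $h$ running over $M/Z$ and with $d=\dim\mathfrak q+\dim\mathfrak n+r\dim\mathfrak p$. In the setting of Theorem 1 this agrees with the earlier definition.

**Theorem 4.** *For every $x\in K_M$, the function $\Phi_t$ extends smoothly across $t=0$, and*
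$$\lim_{t\to0}\Phi_t=\frac{2^{(\dim N)/2}}{\det_{\mathfrak q}(1-\operatorname{Ad}_x)}\int_{K_M}\int_{u\mathfrak q\,\oplus\,\phi\mathfrak n}I(uxu^{-1},w)\,dw\,du.$$

*Proof.* Repeat Steps 1–3 with $v\in\mathfrak q$ and with $j$ in place of $J_M$. Step 2 applies because $v\mapsto\operatorname{ad}(v-xv)$ is injective on $\mathfrak q$. In Step 3, the map $(v,Y)\mapsto w$ is now an isomorphism onto $u\mathfrak q\oplus\phi\mathfrak n$. Its Jacobian is $2^{-(\dim N)/2}\det_{\mathfrak q}(1-\operatorname{Ad}_x)$, the determinant being positive as before. ∎

For singular $x$ this limit need not be a multiple of $\tau$. For example, take $G=M=SL_2(\mathbb R)$ and $x=e$. The limit is then a positive multiple of $f_0((e,0),0)$, whereas $\tau$ is a positive multiple of $\int_{\mathfrak p}f_0((e,w),0)\,dw$.

The integral $\Phi_t$ depends only on the $M$-conjugacy class of $x$ and its invariant measure. It remains to treat semisimple $x\in M$ that are not conjugate into $K_M$. Such an $x$ has a nontrivial hyperbolic part, so $\operatorname{Ad}_x$ has an eigenvalue of modulus greater than $1$.

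**Proposition 5.** *If $x\in M$ and $\operatorname{Ad}_x$ has an eigenvalue of modulus $\lambda>1$, then $\Phi_t=0$ for all sufficiently small $t\ne0$, however the measures are scaled.*

*Proof.* Let $y=hxh^{-1}n$. With respect to the $\mathfrak a$-weight spaces of $\mathfrak g$, the operator $\operatorname{Ad}_y$ is block triangular, with diagonal part $\operatorname{Ad}_{hxh^{-1}}$. Its operator norm is therefore at least $\lambda$. Wherever the integrand is nonzero, (3) holds and bounds this norm by $e^{C|t|}$, with $C$ depending only on $R$. So the integrand vanishes identically once $e^{C|t|}<\lambda$. ∎
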